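# Phase Solitons of Arbitrarily High Order in Resonators with an Iris

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence and stability of two-dimensional phase solitons in a self-imaging degenerate parametric resonator with a sharp iris in the far field. With a weak seed of amplitude $h$, at least $(1/8-o(1))/h$ stable solitons of different sizes coexist. Their radii follow the zeros of the Bessel function $J_0$, and their central amplitude takes exactly two values. Without a seed, any prescribed number of stable solitons coexists for suitable pump, detuning and resonator length. Stability is nonlinear and holds against small perturbations of any shape.

## I. Introduction

A degenerate parametric oscillator can emit with either of two opposite phases. Domains of different phase are separated by dark walls. A circular wall of radius $R$ is pulled inward with a force proportional to $1/R$, so that a domain normally disappears. If the wall has oscillating tails, it can be held by the tail coming from the opposite side. The result is a phase soliton.

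Weiss, Slekys, Taranenko, Staliunas and Kuszelewicz [1] reported such solitons in degenerate four-wave mixing (see also [2]). They inferred stability from recordings in which small circular domains kept their size while larger ones shrank. They also showed calculated solitons of higher order, and asked why solitons resemble resonator modes with ring nodes rather than flower-like modes.

In the usual models [3,4] the tails decay exponentially, so they compete with curvature only at small radii. A large "stable droplet" of one selected radius was predicted near the modulational instability of the wall [5], and formal expansions for the parametric Schrödinger equation give a similar ring [6]. Existence of radial patterns with long patterned cores has been derived from hypotheses on one-dimensional fronts [7]. Stability of individual planar Swift–Hohenberg patterns has been proved with computer assistance [8]. It is also known that a spatial filter [9] or a nonlocal response [10] can strengthen the tails. We know of no earlier proof that arbitrarily many stable single-ring phase solitons can coexist.

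The resonator of [1] contains an iris. We show that a sharp iris changes the balance between tails and curvature at all radii. The picture is simple: the tails become those of an Airy pattern, and the force across a domain decays as $1/R$, like the curvature force. The two forces can then balance again and again as $R$ grows.

Sec. II states the results, and Secs. III–VII prove them. The work is analytical and concerns the mean-field equation (1).

## II. Parametric mixing in a resonator with an iris

We use the mean-field equation of a seeded degenerate oscillator with the pump field eliminated (compare [11]). Light outside the iris is lost in every round trip, so we write

$$\partial_tA=P\left[-(1-i\theta)A+\mu\bar A-|A|^2A+il\nabla^2A+Y\right],\qquad A=PA.\tag{1}$$

Here $P$ removes all transverse wave vectors with $|k|>1$, which fixes the unit of length. The pump is $\mu$, the detuning $\theta$ and the seed $Y$. The coefficient $l$ is proportional to the deviation from the self-imaging length and can have either sign.

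Above threshold, $\gamma=\sqrt{\mu^2-\theta^2}>1$. Define $\varphi$ by $\mu e^{-2i\varphi}=\gamma-i\theta$, and put

$$A=e^{i\varphi}(\gamma-1)^{1/2}(a+ib),\qquad Y=-e^{i\varphi}(\gamma-1)^{3/2}h,$$

with $a,b,h$ real. With time in units of $1/(\gamma-1)$,

$$\begin{aligned}\partial_ta&=P\left[a-(a^2+b^2)a-h-2\tilde\theta b-\tilde l\nabla^2b\right],\\ \partial_tb&=P\left[-\kappa b-(a^2+b^2)b+\tilde l\nabla^2a\right],\end{aligned}\tag{2}$$

where $\kappa=(\gamma+1)/(\gamma-1)$, $\tilde\theta=\theta/(\gamma-1)$ and $\tilde l=l/(\gamma-1)$.

The field is a homogeneous steady state plus an element of $\mathcal H=PL^2(\mathbb R^2)$. On $\mathcal H$ the $L^2$ norm bounds the maximum and $\nabla^2$ is bounded. Hence (2) is a smooth differential equation in a Hilbert space.

A *phase soliton* is a localized, circularly symmetric steady state for which $a$ changes sign across exactly one circle. It is *stable* if every solution starting sufficiently near it in $\mathcal H$ stays near it and converges exponentially to one of its translates.

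For $l=0$ there are steady states with $b=0$. Put

$$a=\frac{u-\varepsilon/3}{\Lambda},\qquad \Lambda^2=1+\frac{\varepsilon^2}3,\qquad h=\frac{2\varepsilon/3-2\varepsilon^3/27}{\Lambda^3}.$$

Then $\varepsilon\approx3h/2$, and these states solve

$$Pg_\varepsilon(u)=0,\qquad g_\varepsilon(u)=(u^2-1)(u-\varepsilon).\tag{3}$$

We take the background $u=1$. For $h>0$ the seed favours the opposite phase, which fills the soliton.

Let $\Phi(x)$ be the straight wall constructed in Sec. IV. Its line tension $\sigma=\frac14\int(1-\Phi^2)^2dx$ satisfies $\pi/8\le\sigma<0.65$. Let $j_n$ be the $n$-th positive zero of $J_0$. We write $\tilde O(R^{-s})$ for a quantity that is $O(R^{-s+\tau})$ for every $\tau>0$.

**Theorem 1 (seeded resonator).** *Let $l=0$, with any $\theta$ and any $\gamma>1$. For each $\delta\in(0,1)$ there is $n_0$ such that, whenever*

$$n\ge n_0,\qquad 0<h\le(1-\delta)\,\sigma/j_n,$$

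*Eq. (2) has a stable phase soliton of order $n$ with the following properties. Error terms refer to $n\to\infty$ and are uniform in $h$.*

*1) Its profile is $a=\Phi(r-R_n)+o(1)$, uniformly in $r$, where*

$$R_n=j_n+\arcsin\sqrt{hj_n/\sigma}+o(1).$$

*2) Its central amplitude is exactly*

$$u(0)=-1+\tfrac23\left(\varepsilon\pm\sqrt{\varepsilon^2+3\varepsilon}\right),$$

*with the sign alternating in $n$.*

*3) For bounded $r$, $u(r)+1=(u(0)+1)J_0(r)+\tilde O(1/n)$.*

Since $j_n\sim\pi n$ and $\delta$ is arbitrary, the number $N(h)$ of coexisting stable solitons, counted up to translation, obeys

$$\liminf_{h\to0^+}\,hN(h)\ge\frac\sigma\pi\ge\frac18 .$$

**Theorem 2 (no seed).** *For each $N$ there is $\gamma_N>1$ with the following property. Let $h=0$, $1<\gamma<\gamma_N$ and $\theta\ne0$. For all sufficiently small $l$ with $\theta l>0$, Eq. (2) has at least $N$ stable phase solitons of different radii.*

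Any finite set of these solitons survives, and remains stable, under small changes of $\mu$, $\theta$, $l$ and complex $Y$.

## III. Exact properties of circular solitons

Let $H_m$ be the space of real profiles $f(r)$ for which $f(r)e^{im\phi}$ is square integrable and passes the iris. These are the functions

$$f(r)=\int_0^1\hat f(k)J_m(kr)\,k\,dk,\qquad \|f\|^2=\int_0^\infty f^2r\,dr=\int_0^1\hat f^2k\,dk<\infty .$$

The corresponding scalar product is $\langle\cdot,\cdot\rangle$. The Cauchy–Schwarz inequality gives

$$|f(r)|\le C\|f\|(1+r)^{-1/2}\qquad(m=0,1).\tag{4}$$

By the Paley–Wiener theorem for the Hankel transform [12], $H_m$ consists of the functions of finite norm that equal $r^m$ times an even entire function of exponential type at most one. In particular the spaces are nested:

$$H_{m+2}=\{f\in H_m:\ f=O(r^{m+2})\text{ as }r\to0\}.\tag{5}$$

For $f\in H_0$ we have $f'\in H_1$ and $f'/r\in H_0$. For $f\in H_1$ we have $f'+f/r\in H_0$.

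For a nonconstant $u\in1+H_0$, put

$$V=g_\varepsilon'(u),\qquad Q(f_1,f_2)=\int_0^\infty Vf_1f_2\,r\,dr .$$

At $l=0$ the linearization of the first equation (2) with respect to $a$ is $-\Lambda^{-2}PV$. In the angular sector $m$ it is therefore given by the form $-\Lambda^{-2}Q$ on $H_m$. The form is the same for all $m$; only the space changes.

For small $\varepsilon$, $V$ tends to a positive constant at infinity. Multiplication by a function vanishing at infinity is compact on $\mathcal H$. Hence, if $Q$ is strictly positive on a closed subspace, it is bounded below there by a positive multiple of $\|f\|^2$.

**Lemma 1.** *Let $u$ solve (3) with small $\varepsilon$, and let $\eta=u(0)+1$.*

*a) If $u(0)\neq1$, then*

$$\varepsilon=\frac{3\eta^2}{4(1+\eta)}.\tag{6}$$

*b) $Q(u',f)=0$ for $f\in H_1$, and*

$$Q(u'/r,f)=-g_\varepsilon(u(0))\,f(0)\qquad\text{for }f\in H_0.\tag{7}$$

*c) Suppose $Q\ge0$ on $H_0$ and on $H_1$. Suppose its null vectors in $H_1$ are multiples of $u'$, and those in $H_0$, if any, are multiples of $u'/r$. Then $u''(0)\ne0$, and $Q$ is positive definite on all $H_m$ with $m\ge2$, uniformly in $m$.*

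*Proof.* Equation (3) says that $g_\varepsilon(u)$ is orthogonal to $H_0$.

a) Testing with $u'/r$ gives $\int_0^\infty g_\varepsilon(u)u'dr=0$. Thus the potential

$$\int_1^ug_\varepsilon=(1-u)^2\left[\tfrac14(1+u)^2-\tfrac\varepsilon3(u+2)\right]$$

vanishes at $u(0)$. This is (6).

b) We have $Vu'=(g_\varepsilon(u))'$. For $f\in H_1$, integration by parts gives $Q(u',f)=-\langle g_\varepsilon(u),f'+f/r\rangle=0$. For $f\in H_0$ it gives

$$Q(u'/r,f)=-g_\varepsilon(u(0))f(0)-\langle g_\varepsilon(u),f'/r\rangle,$$

and the last term vanishes.

c) Suppose $u''(0)=0$. By (7), $Q(u'/r,u'/r)=0$, so $u'/r$ is a null vector in $H_0$. Also $u'/r^2\in H_1$ and $u'/r^3\in H_0$. Therefore

$$Q(u'/r^2,u'/r^2)=Q(u'/r,u'/r^3)=0 .$$

This would be a second null vector in $H_1$. Hence $u''(0)\ne0$.

It follows that $u'/r\notin H_2$ and $u'\notin H_3$, so $Q$ is positive definite on $H_2$ and $H_3$. By (5), these contain all the higher spaces. ∎

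Thus a soliton that is stable in the sectors $m=0,1$ cannot decay into a flower-like shape.

## IV. The straight domain wall

Let $PW$ be the space of real $L^2$ functions on the line with spectrum in $[-1,1]$, and let $P_1$ be the projection onto it. Put $F(u)=(3u-u^3)/2$, so that $g_0(u)=2(u-F(u))$ and $F'(\pm1)=0$.

**Lemma 2.** *There is an odd real entire function $\Phi$ of type at most one, with $\Phi(\pm\infty)=\pm1$ and $g_0(\Phi)\perp PW$, such that:*

*a) $\Phi'(0)>0$, $\Phi>0$ for $x>0$, and $\pi/8\le\sigma<0.65$.*

*b) For some $c_0>0$, $\int(3\Phi^2-1)f^2\ge c_0\int f^2$ for all $f\in PW$ with $\int(1-\Phi^2)f=0$.*

*c) $\Phi-\operatorname{sgn}x$ and $\Phi'$ are $O(1/|x|)$.*

*d) With $G=F(\Phi)$, the number $c=\int G'(x)\cos x\,dx$ satisfies $c^2=\pi\sigma$.*

*Proof.* We use two standard facts [13]. An integrable entire function $\omega$ of type at most four obeys

$$\sum_{n\in\mathbb Z}\omega(x_0+n\pi/2)=\frac2\pi\int\omega\,dx\qquad\text{for every }x_0.\tag{8}$$

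All derivatives of a bounded function of type at most one are bounded by its supremum (Bernstein's inequality). The device of dividing out a zero, used in steps 3 and 4, is familiar from extremal problems in Paley–Wiener spaces [14].

**1) Existence.** Put $\omega=(1-\Phi^2)^2$ and $\Sigma=\frac2\pi\int\omega$. We minimize $\Sigma$ over bounded odd real entire functions of type at most one.

Take $\frac2\pi\mathrm{Si}(x)$ as a trial function. Then (8) reads $\Sigma=1+2\sum_{n\ge1}\omega(n\pi/2)$. The tabulated values

$$\mathrm{Si}(n\pi/2)=1.3708,\ 1.8519,\ 1.6084,\ 1.4182\qquad(n=1,\dots,4)$$

contribute less than $0.246$ to the sum. The bound $|\mathrm{Si}(x)-\pi/2|\le|\cos x|/x+|\sin x|/x^2$ shows that the remaining terms contribute less than $0.071$. So we may assume $\Sigma<1.64$.

By (8), $\omega\le\Sigma$ everywhere. Hence $\Phi$ and all its derivatives are bounded by $1.52$. A minimizing sequence is thus a normal family, and Fatou's lemma gives a minimizer.

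Since $\omega\to0$ at infinity, we may choose the sign so that $\Phi(+\infty)=1$. Then $\Phi-\operatorname{sgn}x\in L^2$ and $\Phi'\in PW$. The function $g_0(\Phi)$ is orthogonal to odd $f\in PW$ by minimality, and to even $f$ by parity. Finally $\omega(0)=1$ gives $\Sigma\ge1$, and $\sigma=\pi\Sigma/8$ lies in the stated range.

**2) There is only one zero.** Suppose $\Phi$ vanishes at $0$ and at $\pm x_*$, where $x_*=0$ stands for a triple zero.

If $x_*\ge\pi/4$, use the reproducing kernel $\sin 2(x-y)/\pi(x-y)$ for the function $1-\Phi^2$, which has type at most two and equals one at $\pm x_*$. The Cauchy–Schwarz inequality gives

$$\Sigma\ge\frac{2}{1+\sin(4x_*)/4x_*}\ge\frac2{1+1/2\pi}>1.72 .$$

If $x_*<\pi/4$, the interpolation remainder formula gives $|\Phi(\pm\pi/4)|\le\frac{1.52}6(\pi/4)^3<0.123$. Then (8) gives $\Sigma>1.9$.

Both cases contradict $\Sigma<1.64$. This proves a).

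**3) There is no critical point with $|\Phi|\le1/\sqrt3$.** Otherwise, minimizing $\Phi$ to the right of a positive such point, we find $x_0$ with

$$t=\Phi(x_0)\in(0,1/\sqrt3],\qquad\Phi'(x_0)=0,\qquad\Phi''(x_0)\ge0 .$$

In particular $\omega_0=\omega(x_0)\ge4/9$.

Test $g_0(\Phi)$ with $\Phi'/(x-x_0)\in PW$ and integrate by parts. This gives $\int(\omega-\omega_0)(x-x_0)^{-2}dx=0$. Applying (8) to this integrand yields

$$\omega_0=\frac4{\pi^2}\sum_{n\in\mathbb Z}\frac{\omega\big(x_0+(2n+1)\pi/4\big)}{(2n+1)^2}.$$

With $T=\omega(x_0+\pi/4)+\omega(x_0-\pi/4)$, it follows that

$$\omega_0\le\frac4{\pi^2}\Big(T+\frac{\Sigma-T}9\Big)\le0.3603\,T+0.0739.\tag{9}$$

Taylor's formula gives $\Phi(x_0\pm\pi/4)=z\pm\beta+\delta_\pm$, where

$$t\le z\le1.05,\qquad|\beta|\le0.123,\qquad|\delta_\pm|\le0.0241 .$$

For $w(z)=(1-z^2)^2$ we have

$$w(z+\beta)+w(z-\beta)=\left[2w(z)+(12z^2-4)\beta^2\right]+2\beta^4 .$$

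The bracket is convex in $z^2$. It is at most $2\omega_0$ at $z=t$, and less than $0.17$ at $z=1.05$. So it is at most $2\omega_0$ on the whole interval. Since $|w'|\le2.12$ on $[-1.2,1.2]$, we obtain $T\le2\omega_0+0.11$. Then (9) gives $\omega_0<0.41<4/9$, a contradiction.

Let $x_1>0$ be the first point with $\Phi(x_1)=1/\sqrt3$. We have shown that $\Phi'>0$ on $[-x_1,x_1]$, and that $3\Phi^2-1$ has the sign of $x^2-x_1^2$.

**4) Positivity.** For $f\in PW$ and $|t|\le x_1$ define

$$f_t(x)=\frac{f(x)-\Phi'(x)f(t)/\Phi'(t)}{x-t},\qquad Z(x)=\frac{x^2-x_1^2}{2x_1}\int_{-x_1}^{x_1}f_t(x)^2dt .$$

Both functions are entire. For complex $x$ off the segment $[-x_1,x_1]$,

$$\int_{-x_1}^{x_1}\frac{dt}{(x-t)^2}=\frac{2x_1}{x^2-x_1^2}.$$

Expanding the square therefore gives $Z-f^2=\Phi'k$, where $k$ is analytic off the segment and $k=O(|f|+|\Phi'|)$ for large $|x|$. Since $\Phi'\ne0$ on the segment, $k$ is entire. Hence $k\in PW$.

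Now $\int(3\Phi^2-1)\Phi'k=-\int g_0(\Phi)k'=0$, and so

$$\int(3\Phi^2-1)f^2dx=\frac1{2x_1}\int_{-x_1}^{x_1}\!dt\int(3\Phi^2-1)(x^2-x_1^2)f_t^2\,dx\ \ge0 .$$

Equality holds only if $f$ is a multiple of $\Phi'$. The form is twice the identity plus a compact form, and $\int(1-\Phi^2)\Phi'=4/3\ne0$. This proves b).

**5) Tails.** Fix a radial Schwartz function $\chi$ on the plane, with integral one and spectrum in the unit disc. Let $S(x)$ be the convolution of $\chi$ with the straight step $\operatorname{sgn}x$. Put $y=\Phi-S$ and $D=G-S$. Then

$$y=P_1D,\qquad |D|\le Cy^2+\text{a rapidly decreasing function}.$$

The kernel of $P_1$ and its derivative are $O(1/(1+|x|))$. Let $y^*(X)=\sup_{|x|\ge X}|y|$. Splitting the convolution at $|x|=X/2$ gives

$$y^*(X)\le C/X+C\,\|y\|_{L^2(|x|\ge X/2)}\;y^*(X/2).$$

For large $X$ the coefficient of $y^*(X/2)$ is below $1/4$. Iteration gives $y^*=O(1/X)$. Then $D=O(x^{-2})$, and differentiating the convolution gives $\Phi'=O(1/|x|)$. This proves c), and also $G'=O(x^{-2})$.

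**6) The tail amplitude.** The Fourier transform $\Gamma(k)$ of $G'$ is even and has a square-integrable derivative. Also $\Gamma(1)=c$ and $\Phi'=P_1G'$. Therefore

$$\Phi'=\frac{c\sin x}{\pi x}+y_1,\qquad xy_1\in PW .$$

Integrating by parts and using $g_0(\Phi)\perp xy_1$,

$$\sigma=-\lim_{\tau\to0^+}\int e^{-\tau x^2}x\,g_0(\Phi)\Phi'\,dx=-\frac c\pi\lim_{\tau\to0^+}\int e^{-\tau x^2}g_0(\Phi)\sin x\,dx .$$

The sine transform of $g_0(\Phi)=2(\Phi-G)$ is zero for $0<k<1$ and equals $-2\Gamma(k)/k$ for $k>1$. The last limit is the mean of its one-sided values at $k=1$, namely $-c$. This proves d). ∎

## V. Large circular domains

We now bend the wall into a circle of large radius $R$. Call $[R/4,2R]$ the *wall zone*, and put

$$\rho(r)=R^{1/2}(1+r)^{-1/2}(R+r)^{-1}.$$

Then $\|\rho\|=O(1)$ and $\|\rho^2\|=\tilde O(1/R)$.

**Lemma 3.** *Let $|B(x)|\le C/(1+x^2)$. Put $B_R(r)=B(r-R)$ for $|r-R|<R/2$, and $B_R=0$ elsewhere.*

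*a) In the wall zone, $PB_R=(P_1B)(r-R)+\tilde O(1/R)$. Outside it, $|PB_R|\le C\rho$.*

*b) For bounded $r$,*

$$PB_R(r)=J_0(r)\sqrt{\frac2{\pi R}}\int B(x)\sin(R+x-\tfrac\pi4)\,dx+\tilde O(R^{-3/2}).$$

*c) Let $\|z\|=\tilde O(R^{-1/2})$, and let $|z(s)|\le\tilde O(1/R)/(1+s)$ for $s\le R/4$. Then $Pz(r)=\tilde O(1/R)$ for bounded $r$.*

*Proof.* For radial functions, $Pf(r)=\int K(r,s)f(s)\,s\,ds$ with

$$K(r,s)=\int_0^1J_0(kr)J_0(ks)\,k\,dk=\frac{sJ_1(s)J_0(r)-rJ_1(r)J_0(s)}{s^2-r^2}.$$

Insert $\sqrt tJ_0(t)=\sqrt{2/\pi}\cos(t-\pi/4)+O(1/(1+t))$ into the integral. For $r,s$ in the wall zone this gives

$$sK=\frac{\sin(r-s)}{\pi(r-s)}+O\!\left(\frac{\ln R}R\right).$$

For $r$ outside the wall zone and $|s-R|<R/2$, the closed form gives $|sK|\le C\rho(r)$. This proves a).

For bounded $r$ the closed form gives $sK=J_0(r)J_1(s)+O((1+s)^{-3/2})$. The asymptotic form of $J_1$ then gives b).

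For c), use $|sK|\le C(1+s)^{-1/2}$. Integrate the pointwise bound over $s\le R/4$, and apply the Cauchy–Schwarz inequality over $s\ge R/4$. ∎

**The approximate soliton.** Let $\bar S$ be the convolution of $\chi$ with the circular step $\operatorname{sgn}(r-R)$. Both $\bar S$ and $S(r-R)$ approach this step faster than any power of $|r-R|$.

At transverse distance $y$ from the point of contact, the circle and its tangent are at most $y^2/R$ apart. Hence $|\bar S-S(r-R)|\le C/R$. Combining these two facts, $\|\bar S-S(r-R)\|=\tilde O(R^{-1/2})$.

With $D=G-S$ as above, define

$$U=\bar S+PD_R\in1+H_0 .$$

Call a family $(u,\varepsilon)$ *admissible* if $u-U\in H_0$, $\|u-U\|=\tilde O(R^{-1/2})$ and $\varepsilon=\tilde O(1/R)$. This includes $(U,0)$. By Lemma 3a and (4), an admissible $u$ satisfies

$$\begin{aligned}u&=\Phi(r-R)+\tilde O(1/R)&&\text{in the wall zone},\\ |u-\operatorname{sgn}(r-R)|&\le\tilde O(R^{-1/2})(1+r)^{-1/2}&&\text{outside it}.\end{aligned}\tag{10}$$

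Outside the wall zone, $u-\operatorname{sgn}(r-R)$ has norm $O(1)$.

Since $F'(\pm1)=0$, the difference $F(U)-G(r-R)$ is $\tilde O(1/R)/(1+|r-R|)$ in the wall zone. Outside it, the difference is $O(\rho^2+(R+r)^{-2})$. Also $\|D(r-R)-D_R\|=O(1/R)$. Consequently

$$\|\bar S+D_R-F(U)\|=\tilde O(R^{-1/2}).\tag{11}$$

As $Pg_0(U)=2P[\bar S+D_R-F(U)]$, the same bound holds for the residual $Pg_0(U)$.

**Lemma 4.** *Let $(u,\varepsilon)$ be admissible and put $q=1-u^2$. There is $c_1>0$ such that, for large $R$ and $m=0,1$,*

$$Q(f,f)\ge c_1\|f\|^2\qquad\text{for all }f\in H_m\text{ with }\langle f,q\rangle=0 .$$

*Proof.* Otherwise there is a sequence $R\to\infty$ of such $f$, with $\|f\|=1$ and $\limsup Q(f,f)\le0$. The functions $\psi_R(x)=\sqrt{R+x}\,f(R+x)$, extended by zero for $x<-R$, have unit norm on the line.

By the Bessel asymptotics they differ, on bounded intervals, by $O(R^{-1/2})$ from a bounded sequence in $PW$. So a subsequence converges weakly and locally uniformly to some $\psi\in PW$ with $\int\psi^2\le1$.

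By (10) and the norm bound following it, $q(R+x)\to1-\Phi^2$ uniformly, and $q(R+x)\sqrt{1+x/R}\to1-\Phi^2$ in $L^2$. Hence $\int(1-\Phi^2)\psi=0$. Since $V=2-3q-2\varepsilon u$,

$$Q(f,f)\to2\Big(1-\int\psi^2\Big)+\int(3\Phi^2-1)\psi^2\ \ge\min(2,c_0),$$

by Lemma 2b. This is a contradiction. ∎

**The exact solution.** Let $e=P[(G')_R]$. By Lemma 3a, $e=\Phi'(r-R)+\tilde O(1/R)$ in the wall zone, and $|e|\le C\rho$ outside it. Therefore

$$\|e\|=O(R^{1/2}),\qquad\langle q,e\rangle=(\tfrac43+o(1))R,\qquad\|Pq\|\ge C^{-1}R^{1/2}.$$

By Lemma 4, for every $f\in H_0$ the problem

$$P[Vw+\alpha q]=f,\qquad w\in H_0,\quad\langle w,q\rangle=0,\quad\alpha\in\mathbb R\tag{12}$$

has a unique solution, and $\|w\|+R^{1/2}|\alpha|\le C\|f\|$.

For $u=U+w$, Eq. (3) reads

$$P\left[(3U^2-1)w+\varepsilon(1-U^2)\right]=-Pg_0(U)-P\left[3Uw^2+w^3-\varepsilon(2Uw+w^2)\right].$$

We impose $\langle w,1-U^2\rangle=0$ and invert the left side by (12), taken at $(U,0)$. On the ball $\|w\|+R^{1/2}|\varepsilon|\le R^{-1/4}$ the resulting map has Lipschitz constant $O(R^{-1/4})$, and by (11) it maps the ball into itself.

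Its fixed point is an admissible exact solution $(u_R,\varepsilon_R)$ of (3), for every large $R$. It depends continuously on $R$, because $U$ does.

**The field at the centre.** Equation (3) can be written $u=P[F(u)-\varepsilon q/2]$. Hence $u-U=Pz$, with

$$z=F(u)-\varepsilon q/2-\bar S-D_R .$$

By (11), $\|z\|=\tilde O(R^{-1/2})$. For $r\le R/4$ we have $F(u)+1=O((u+1)^2)$, so (10) gives the pointwise bound required in Lemma 3c. Thus $u-U=\tilde O(1/R)$ for bounded $r$.

The function $D$ is odd. The transform of $S'$ vanishes at $k=1$, so $\int D\sin x\,dx=\int D'\cos x\,dx=c$. Lemma 3b now gives

$$u_R(r)+1=c\,J_0(R)J_0(r)+\tilde O(1/R)\qquad\text{for bounded }r.\tag{13}$$

Insert this into the exact relation (6) and use $c^2=\pi\sigma$. The seed that holds a domain of radius $R$ at rest is

$$h=\frac\sigma R\left[\cos^2(R-\pi/4)+o(1)\right].\tag{14}$$

Its mean value $\sigma/2R$ is the usual curvature term. The oscillating part is due to the iris and has the same amplitude.

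## VI. Solitons in the seeded resonator

**The sector $m=1$.** By Lemma 1b, $u'$ is a null vector of $Q$. By Lemma 4, $Q$ is positive definite on a subspace of codimension one in $H_1$. Hence $Q\ge0$ on $H_1$, and its only null vectors are the multiples of $u'$.

**The sector $m=0$.** Here one sign has to be determined. We have

$$P[Ve]=P\left[2(G')_R-(2-V)e\right],\qquad 2G'=3(1-\Phi^2)\Phi' .$$

By (10) and the bounds on $e$, the expression in brackets has norm $\tilde O(R^{-1/2})$. So (12) provides $\xi=e+w$ and a number $\nu$ with

$$P[V\xi]=\nu Pq,\qquad\langle w,q\rangle=0,\qquad\|w\|=\tilde O(R^{-1/2}),\qquad\nu=\tilde O(1/R).$$

Every $f\in H_0$ is a multiple of $\xi$ plus a vector orthogonal to $q$. These two parts are $Q$-orthogonal. Moreover $Q(\xi,\xi)=\nu\langle q,e\rangle$, with $\langle q,e\rangle>0$. Therefore $Q$ is positive definite on $H_0$ if $\nu>0$. If $\nu=0$, it is nonnegative with a one-dimensional kernel.

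To find $\xi(0)$, write

$$2w=P\left[(2-V)\xi+\nu q-2(G')_R\right].$$

The bracket has norm $\tilde O(R^{-1/2})$. For $r\le R/4$, each of $2-V$, $q$ and $\xi$ is bounded by $\tilde O(R^{-1/2})(1+r)^{-1/2}$. Lemma 3c gives $w(0)=\tilde O(1/R)$. Lemma 3b, applied to the even function $G'$, then gives

$$\xi(0)=cJ_1(R)+\tilde O(1/R).$$

Now take $f=\xi$ in the exact identity (7):

$$\nu\int_0^\infty(1-u^2)u'\,dr=-g_\varepsilon(u(0))\,\xi(0).$$

The integral is $4/3+o(1)$, and $g_\varepsilon(u(0))=(2+o(1))\eta$. Hence

$$\nu=-\big(\tfrac32+o(1)\big)\,\eta\,\left[cJ_1(R)+\tilde O(1/R)\right].\tag{15}$$

The factor $\eta$ here is exact, so (15) determines the sign of $\nu$ however small $\eta$ is.

**Proof of Theorem 1.** Write $R=j_n+\tau$ with $-1\le\tau\le\pi/2$. Let $s_n=-\operatorname{sgn}(cJ_1(j_n))$, which alternates with $n$. By (13) and $c^2=\pi\sigma$,

$$s_n\eta(R)=\sqrt{2\sigma/j_n}\,(\sin\tau+o(1)),\qquad -s_ncJ_1(R)=\sqrt{2\sigma/j_n}\,(\cos\tau+o(1)).\tag{16}$$

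For the prescribed $\varepsilon>0$, Eq. (6) has the two roots

$$\eta_\pm=\tfrac23\left(\varepsilon\pm\sqrt{\varepsilon^2+3\varepsilon}\right)=\pm\sqrt{2h}\,(1+o(1)).$$

Choose the root with the sign of $s_n$. Since $hj_n/\sigma\le1-\delta$, the continuous function $\eta(R)$ takes this value at some

$$\tau=\arcsin\sqrt{hj_n/\sigma}+o(1).$$

By (6), $\varepsilon_R$ then equals the prescribed $\varepsilon$. At this point $\cos\tau\ge\sqrt\delta/2$ for large $n$, so (15) and (16) give $\nu>0$.

Properties 1)–3) follow from (10), (6) and (13). The functions $u(R+x)$ are uniformly bounded and of type at most one, so their derivatives also converge locally to $\Phi'$. With Lemma 2a, this shows that $a$ has exactly one zero circle.

By Lemma 1c, the operator $PV$ on $\mathcal H$ is nonnegative. Its kernel consists of the two translation modes, and the rest of its spectrum is bounded away from zero. The linearization of (2) is triangular:

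$$\begin{pmatrix}-\Lambda^{-2}PV&-2\tilde\theta\\0&-\mathcal M\end{pmatrix},\qquad\mathcal M=P(\kappa+a^2)\ge\kappa .$$

Thus zero is a semisimple eigenvalue, and its eigenspace is tangent to the smooth two-dimensional manifold of translates. The remaining spectrum lies strictly in the left half-plane. Under these conditions the generalized principle of linearized stability [15] states that nearby solutions stay near the equilibrium and converge exponentially to a point of the manifold. ∎

The linearization is invertible on radial fields. The implicit function theorem therefore continues each soliton, together with its background, under small changes of all parameters in (1). The linearization changes by a bounded operator of small norm, and the two zero eigenvalues are fixed by translation symmetry. This proves the persistence stated in Sec. II. The same argument applies to the solitons of the next section.

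By (14), the family $u_R$ has no member with $R>(1+\delta)\sigma/h$ when $h$ is small. For this family the range of orders in Theorem 1 is therefore asymptotically sharp.

## VII. Solitons without seed

By (16), $\eta(R)$ vanishes at some $R=j_n+o(1)$ for every large $n$. By (6), $\varepsilon=0$ there. So the unseeded resonator with $l=0$ has infinitely many stationary phase solitons, all with $u(0)=-1$ exactly.

For these, (15) gives $\nu=0$. By (7), the kernel of $Q$ on $H_0$ is spanned by $u'/r$. Lemma 1c gives $u''(0)\ne0$ and positivity in all sectors $m\ge2$. Apart from translations, each of these solitons is marginal in just one direction. We show that a small deviation from the self-imaging length turns it into a pair of solitons, one of which is stable.

**Proof of Theorem 2.** Fix $N$ of these profiles. They do not depend on $\gamma$ or $\theta$. For each such profile $u$, treat $\varepsilon$ as an auxiliary unknown and solve

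$$\begin{aligned}P\left[g_\varepsilon(a)+ab^2+2\tilde\theta b+\tilde l\nabla^2b\right]&=0,\\ P\left[(\kappa+a^2+b^2)b-\tilde l\nabla^2a\right]&=0,\qquad a(0)=-1+\eta,\end{aligned}\tag{17}$$

for radial $(a,b,\varepsilon)$ near $(u,0,0)$. Solutions with $\varepsilon=0$ are steady states of (2) with $h=0$.

The linearization of (17) is invertible. Indeed, $\mathcal M$ is invertible, the null vector $u'/r$ does not vanish at the origin, and $\langle q,u'/r\rangle=4/3\neq0$. So (17) has a smooth solution depending on $(\eta,\tilde l)$. At $\tilde l=0$ we have $b=0$, and $\varepsilon$ is given by (6).

Differentiate (17) with respect to $\tilde l$ at $(\eta,\tilde l)=(0,0)$. The second equation gives $\partial b/\partial\tilde l=\mathcal M^{-1}\nabla^2u$. Testing the first equation with $u'/r$ gives

$$\varepsilon=\tfrac34\eta^2-\tfrac32\tilde\theta\tilde l\,I+O\big(|\eta|^3+|\eta\tilde l|+\tilde l^2\big),\qquad I=\langle u'/r,\mathcal M^{-1}\nabla^2u\rangle .$$

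As $\gamma\to1$ we have $\kappa\to\infty$, and

$$\kappa I\to\int_0^\infty u'\Big(u''+\frac{u'}r\Big)dr=\int_0^\infty\frac{u'^2}r\,dr>0 .$$

Choose $\gamma_N$ so that $I>0$ for all $N$ profiles when $1<\gamma<\gamma_N$. For small $l$ with $\theta l>0$, $\varepsilon$ then vanishes at two points,

$$\eta=\pm\sqrt{2\tilde\theta\tilde lI}\,(1+o(1)).$$

Consider the linearized dynamics along the family (17). In the radial sector it has one simple real eigenvalue $\lambda(\eta,\tilde l)$ near zero, which depends smoothly on its arguments. At $\tilde l=0$, inserting the eigenfunction into (7) gives its leading term. Thus

$$\lambda=\frac{2u''(0)}{\|u'/r\|^2}\,\eta+O(\eta^2+|\tilde l|).$$

At the two steady states $|\eta|$ is of order $|\tilde l|^{1/2}$, and the signs of $\eta$ are opposite. Hence $\lambda<0$ at one of them.

In the other sectors the spectrum stays strictly in the left half-plane, except for a two-dimensional spectral subspace near zero. This subspace is filled by the translation modes. Stability follows from [15] as before. For small $l$ each solution is close to its profile $u$, so it has a single sign change, and the $N$ radii are different. ∎

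The results give a partial answer to the question raised in [1]. When $hj_n$ is of order one, the core of a soliton carries, to leading order, the Bessel mode $J_0(r)$ of the iris edge. This mode is also the high-order limit of the Gauss–Laguerre modes with ring nodes. Flower-like deformations are damped because of the nesting (5).

We have assumed an ideal iris and an unbounded, uniformly pumped plane. The proofs give no numerical value for $n_0$ or $\gamma_N$, and they do not cover the lowest orders or the laser and semiconductor systems of [1]. Within these limits, a phase soliton can store one of arbitrarily many stable values in its radius.
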